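\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Oh}{\mathcal{O}}

\title{Weighted ancestors in suffix trees by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Weighted ancestor queries generalise predecessor search to trees, and in
near-linear space they require $\Omega(\log\log n)$ time. Suffix trees are
an exception: Gawrychowski, Lewenstein and Nicholson showed that $\Oh(n)$
extra space and $\Oh(1)$ query time suffice for a text $w[1..n]$. We give a
short proof of their theorem. A query estimates the length of the sought
edge to within a factor of two, uses the estimate to round the substring to
one of at most four designated strings on that edge, and finds this string
in a hash table. The only tools are fusion trees, fingerprints and perfect
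hashing. The structure can be built in $\Oh(n)$ expected time.
\end{abstract}

\section{Introduction}

In the \emph{predecessor problem} we store a set of integers, and a query
asks for the largest of them not exceeding a given number. In the
\emph{weighted ancestor problem} of Farach and Muthukrishnan~\cite{FM96},
the integers are weights on the nodes of a rooted tree, increasing away from
the root, and the predecessor is sought among the ancestors of a given node.
For $n$ nodes and polynomially bounded weights, they obtained $\Oh(n)$ space
and $\Oh(\log\log n)$ query time. Amir {\it et al.}~\cite{ALLS07} removed
the randomisation. For arbitrary trees this query time is optimal in
$\Oh(n\,\mathrm{polylog}(n))$ space~\cite{PT06,GLN14}.

The problem was introduced with suffix trees in mind. There the weight of a
node is the length of the string it represents, and a query amounts to
locating a substring $w[i..j]$ of the text in the tree, given only $i$ and
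$j$. Gawrychowski, Lewenstein and Nicholson~\cite{GLN14} proved that in this
case constant query time is possible in linear space, and derived
consequences for substring hashing, cross-document pattern matching and
other problems. Their proof builds generalised suffix trees at
logarithmically many scales and treats periodic and aperiodic substrings
separately. It groups centroid paths into chains and cycles, bounds their
cost by a charging argument, and then removes several logarithmic factors
from the space.

The only other proof we know of is due to Belazzougui, Kosolobov, Puglisi
and Raman~\cite{BKPR21}, who also give a deterministic linear-time
construction. It replaces periodicity by the $\Oh(n\log n)$ bound on the sum
of irreducible LCP values~\cite{KMP09}. Queries at irreducible positions are
answered with rank structures. The remaining queries are reduced to these
through a second weighted ancestor problem on auxiliary trees, which is
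solved with heavy paths and bit vectors shared among them.

{\bf Contribution} We give a simpler proof of the theorem of~\cite{GLN14},
in the same model: the word-RAM with logarithmic word size.

\begin{theorem}
\label{thm:main}
The suffix tree of a string $w[1..n]$ can be preprocessed using $\Oh(n)$
extra words of space so that the explicit or implicit node corresponding to
any substring $w[i..j]$ can be found, and any weighted ancestor query
answered, in $\Oh(1)$ deterministic worst-case time.
\end{theorem}

The complete proof is in Sections~\ref{sec:approx}--\ref{sec:solving}. It
uses no periodicity, no bound on LCP values, no decomposition of the tree,
and no level ancestor queries. The only facts it needs about the suffix tree
are that there are $\Oh(n)$ edges and that suffix links lead from explicit
nodes to explicit nodes. The theorem does not bound the preprocessing time,
but Section~\ref{sec:construction} shows that $\Oh(n)$ expected time
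suffices. For a deterministic linear-time construction one still
needs~\cite{BKPR21}.

Several ingredients are borrowed. That suffix links make the ancestor sets
of consecutive suffixes nested is the starting point of~\cite{GLN14}, and is
also used in~\cite{BKPR21}. Hashing, for each edge of a trie, a prefix whose
length is divisible by a large power of two is the idea of the \emph{z-fast
trie} of Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV09,BBPV10}, from which
we take the term \emph{handle}. There the handle is found by binary search.
Fusion trees over values taken at doubling distances appear in the work of
Navarro and Sadakane~\cite{NS14}, and small predecessor structures are
combined with bit masks in~\cite{GLN14}. What we add is the observation that
a rough estimate of the edge length makes the binary search unnecessary, and
that in a suffix tree such an estimate is easy to obtain.

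\section{Preliminaries}

We assume that $n\geq 2$ and that $w[n]=\$$ occurs nowhere else in $w$. We
rename the letters to integers from $[1,n]$. The string $w[i..i-1]$ is
empty. The \emph{suffix tree} is the compacted trie of the nonempty suffixes
of $w$, and has fewer than $2n$ edges. We identify its nodes with the
strings they represent, so the \emph{string depth} of a node is its length.
A substring of $w$ is an \emph{explicit} node exactly when it is empty, or
is a suffix of $w$, or is followed in $w$ by at least two different letters.

Let $e$ be an edge from $u$ down to $v$. Its \emph{length} is
$|e|=|v|-|u|$, and the prefixes of $v$ longer than $u$ are said to \emph{lie
on} $e$. Every nonempty substring lies on exactly one edge.

In \emph{substring retrieval} we are given $1\leq i\leq j\leq n$ and must
return the edge on which $w[i..j]$ lies. This is all that
Theorem~\ref{thm:main} requires, because $w[i..j]$ is either the lower
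endpoint of that edge or an implicit node inside it. For weighted ancestors,
store at every node $v$ the starting position $i$ of one of its occurrences.
For $1\leq d\leq |v|$, the predecessor and successor of $d$ among the
ancestors of $v$ are then endpoints of the edge on which $w[i..i+d-1]$ lies.
Other values of $d$ are trivial.

Space is measured in words of $\Theta(\log n)$ bits. Arithmetic on
$\Oh(\log n)$-bit integers takes constant time, as does finding the highest
or lowest set bit~\cite{FW93}. We use two classical structures.

\begin{description}
\item[Fusion trees~\cite{FW93,PT14}.] A set of $k=\Oh(\log n)$ word-sized
  integers can be stored in $\Oh(k)$ space so that the rank and the
  predecessor of any integer are found in $\Oh(1)$ worst-case time. The
  version of~\cite{PT14} is built in $\Oh(k)$ time.
\item[Perfect hashing~\cite{FKS84}.] A set of $k$ integers of $\Oh(\log n)$
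  bits, each with an attached pointer, can be stored in $\Oh(k)$ space so
  that a lookup takes $\Oh(1)$ deterministic worst-case time. Given a prime
  of $\Oh(\log n)$ bits exceeding all the keys, the table is built in
  $\Oh(k)$ expected time.
\end{description}

\section{Intuition and overview}

We cannot afford a table that maps every substring to its edge, but we can
afford a few substrings per edge. On an edge $e$ we keep those whose lengths
are divisible by a power of two greater than $|e|/4$, and call them handles.
They are spaced so that any stretch covering half of $e$ contains one.
Moreover, a handle can be computed from the endpoints of the stretch alone,
by rounding. Hence it is enough to find half of the edge.

To find it, let $t[x]$ be the position where the longest explicit substring
ending at $x$ starts. A suffix of an explicit string is explicit, so the
explicit prefixes of $w[i..n]$ end precisely at the positions $x\geq i-1$
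with $t[x]\leq i$. The edge of $w[i..j]$ is thus delimited by the two such
positions nearest to $j$. We need their distances from $j$ only up to a
factor of two. This leaves $\Oh(\log n)$ possibilities on each side, few
enough for a fusion tree, and $\log n$ consecutive values of $j$ can share
one such tree.

Section~\ref{sec:approx} solves this approximate search problem for an
arbitrary array. Section~\ref{sec:reduction} uses it to replace the query
string by a handle, and Section~\ref{sec:solving} looks the handle up.

\section{\label{sec:approx}Approximate predecessor in nested sets}

In this section $t[0..n]$ is any array of integers from $[1,n]$. It
describes the nested sets $S_i=\{x : t[x]\leq i\}$. A query is a pair
$i,j\in[1,n]$ for which both
\begin{equation}
\label{eq:pq}
p=\max\{x\in S_i : x<j\}
\qquad\text{and}\qquad
q=\min\{x\in S_i : x\geq j\}
\end{equation}
exist.

\begin{lemma}
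\label{lemma:approx}
The array $t$ can be preprocessed using $\Oh(n)$ space so that, for any
query, we can find in $\Oh(1)$ time integers $p'$ and $q'$ with
\[
p\leq p'<j\leq q'\leq q
\qquad\text{and}\qquad
q-p\leq 2(q'-p').
\]
\end{lemma}

\begin{proof}
Let $L=\lceil\log_2(n+1)\rceil$, and cut $[0,n]$ into blocks of $L$
consecutive positions, the last one possibly shorter. For each block $[a,b]$
we partition the whole of $[0,n]$ into at most $3L$ intervals, called
\emph{pieces}. They are the singletons $\{a\},\ldots,\{b\}$ and the
intervals
\[
(a-2^{h+1},\,a-2^{h}]
\quad\text{and}\quad
[b+2^{h},\,b+2^{h+1})
\qquad\text{for } h=0,1,\ldots,L-1,
\]
clipped to $[0,n]$ and discarded if empty. A piece outside the block is no
longer than its distance from the block. Therefore
\begin{equation}
\label{eq:piece}
|x-y|\leq |x-j|
\quad\text{whenever $j\in[a,b]$ and $x,y$ are in the same piece.}
\end{equation}

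The \emph{key} of a piece is the minimum of $t$ over it, so a piece meets
$S_i$ if and only if its key is at most $i$. For each block we store the
endpoints of its pieces in left-to-right order, the index of the piece
$\{a\}$, and a fusion tree on the distinct keys. With each distinct key
$\kappa$ we store a mask of at most $3L$ bits, marking the pieces whose keys
are at most $\kappa$. This is $\Oh(L)$ words per block and $\Oh(n)$ in
total.

To answer a query, take the block containing $j$ and find the predecessor of
$i$ among its keys. It exists because $S_i\neq\emptyset$, and its mask marks
exactly the pieces meeting $S_i$. Since $\{j\}$ is itself a piece, the last
marked piece before $\{j\}$ contains $p$, and the first marked piece from
$\{j\}$ onwards contains $q$. We find both with $\Oh(1)$ bit operations, and
return the largest position $p'$ of the former and the smallest position
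$q'$ of the latter. Then $p\leq p'<j\leq q'\leq q$. By~(\ref{eq:piece}) we
have $p'-p\leq j-p'$ and $q-q'\leq q'-j$, and adding these gives
$q-p\leq 2(q'-p')$.
\qed
\end{proof}

\section{\label{sec:reduction}Reduction to handle retrieval}

A string lying on an edge $e$ is a \emph{handle} if its length is divisible
by one of the numbers $1,2,4,8,\ldots$ that is greater than $|e|/4$. If
$g_e$ is the smallest of these numbers, then the lengths of the handles on
$e$ are the multiples of $g_e$ among $|e|<4g_e$ consecutive integers. So
each edge has at most four handles, and there are fewer than $8n$
altogether. \emph{Handle retrieval} is substring retrieval under the promise
that the query string is a handle.

\begin{lemma}
\label{lemma:reduction}
After preprocessing using $\Oh(n)$ space, given $i\leq j$ we can compute in
$\Oh(1)$ time a length $\ell$ such that $w[i..i+\ell-1]$ is a handle lying
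on the same edge as $w[i..j]$.
\end{lemma}

\begin{proof}
For $x\in[0,n]$, let $t[x]$ be the smallest $i\in[1,x+1]$ such that
$w[i..x]$ is explicit. It exists because the empty string is explicit, and
$t[n]=1$. Being empty, being a suffix of $w$, and being followed by two
different letters are all inherited by suffixes. Hence, for
$1\leq i\leq x+1$,
\[
w[i..x]\text{ is explicit}\quad\Longleftrightarrow\quad t[x]\leq i.
\]
We preprocess $t$ with Lemma~\ref{lemma:approx}.

Consider a query $i\leq j$. Both $i-1$ and $n$ belong to $S_i$, so the
positions $p$ and $q$ in~(\ref{eq:pq}) exist, and $p\geq i-1$. By the
equivalence above, $w[i..p]$ and $w[i..q]$ are consecutive explicit prefixes
of $w[i..n]$. They are therefore the endpoints of the edge $e$ on which
$w[i..j]$ lies, and $|e|=q-p$.

We obtain $p'$ and $q'$ from Lemma~\ref{lemma:approx} and return
\[
\ell=g\left\lfloor\frac{q'-i+1}{g}\right\rfloor,
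\qquad\text{where } g=2^{\lfloor\log_2(q'-p')\rfloor}.
\]
The strings $w[i..x]$ with $p'<x\leq q'$ all lie on $e$. Their lengths are
$q'-p'\geq g$ consecutive integers ending with $q'-i+1$, so $\ell$ is one of
them. Finally, $\ell$ is divisible by $g$, and $g>(q'-p')/2\geq |e|/4$. Thus
$w[i..i+\ell-1]$ is a handle on $e$.
\qed
\end{proof}

\section{\label{sec:solving}Solving handle retrieval}

It remains to store the handles in a dictionary. We use Karp--Rabin
fingerprints~\cite{KR87}, chosen so that they never cause an error.

\begin{lemma}
\label{lemma:handles}
Handle retrieval can be solved in $\Oh(n)$ space and $\Oh(1)$ deterministic
worst-case time.
\end{lemma}

\begin{proof}
Fix a prime $P\in[64n^3,128n^3]$. For $r\in[0,P-1]$, define
\[
\varphi(u)=\sum_{k=1}^{|u|}u[k]\,r^{|u|-k}\bmod P.
\]
Letters are nonzero modulo $P$, so distinct substrings of $w$ give distinct
polynomials in $r$ of degree less than $n$. Two such polynomials agree at
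fewer than $n$ points, and there are fewer than $32n^2$ pairs of handles.
Hence $\varphi$ is injective on the handles for more than half of the values
of $r$. We fix one such value.

We store $\varphi(w[1..x])$ and $r^x\bmod P$ for all $x\in[0,n]$, and a
perfect hash table mapping the fingerprint of each handle to its edge. Given
a handle $w[i..j]$, we compute
\[
\varphi(w[i..j])=\bigl(\varphi(w[1..j])-r^{j-i+1}\varphi(w[1..i-1])\bigr)\bmod P
\]
and look it up in the table.
\qed
\end{proof}

To retrieve an arbitrary $w[i..j]$, we replace it by a handle on the same
edge using Lemma~\ref{lemma:reduction}, and find that edge using
Lemma~\ref{lemma:handles}. This proves Theorem~\ref{thm:main}.

\section{\label{sec:construction}Building the structure}

The following addition is not needed for Theorem~\ref{thm:main}. Randomness
affects only the preprocessing time, and the resulting structure is always
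correct.

\begin{proposition}
Given the suffix tree of $w$, the structure of Theorem~\ref{thm:main} can be
built in $\Oh(n)$ expected time.
\end{proposition}

\begin{proof}
We rename the letters by numbering the children of the root. One traversal
finds an occurrence of every node.

To compute $t$, build in $\Oh(n)$ time~\cite{Farach97} the suffix tree of
the reverse of $w$ with a new terminator appended. Its leaves correspond to
the prefixes $w[1..x]$. For $x<n$, colour the leaf of $w[1..x]$ with
$w[x+1]$, and call a node \emph{mixed} if its subtree contains two different
colours. For $x<n$, a suffix of $w[1..x]$ is explicit if and only if it is
followed in $w$ by two different letters, that is, if and only if two
different colours appear below its reverse. Hence $t[x]=x+1-d$, where $d$ is
the string depth of the lowest mixed ancestor of the leaf of $w[1..x]$. Two
traversals compute all these values, and $t[n]=1$.

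The keys of the $\Oh(n)$ pieces in Lemma~\ref{lemma:approx} are range minima
of $t$, available in $\Oh(1)$ time each after linear
preprocessing~\cite{BF00}. For each block, we build the fusion tree, order
the pieces by the ranks of their keys, and produce the masks in one sweep.
This takes $\Oh(L)$ time per block.

The handles on an edge are listed in $\Oh(1)$ time from $g_e$ and an
occurrence of its lower endpoint. Testing random integers for
primality~\cite{AKS04} yields $P$ in polylogarithmic expected time. We draw
$r$ at random, compute the fingerprints of the handles, radix sort them to
check that they are distinct, and repeat if they are not. A round takes
$\Oh(n)$ time and succeeds with probability above $1/2$. Finally, we build
the hash table in $\Oh(n)$ expected time.
\qed
\end{proof}

\end{document}
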